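\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[On the constants of the real Hardy--Littlewood inequality]{On the polynomial growth of the constants of the real Hardy--Littlewood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The published upper estimates for the constants of the Hardy--Littlewood inequality for real $m$-linear forms on $\ell_p$ contain a factor of about $2^{m^2/p}$. They are therefore polynomial in $m$ only when $p$ is at least of order $m^2/\log m$. We prove that the constants grow at most polynomially as soon as $p\geq cm\log m$, which is within a logarithmic factor of the endpoint $p=2m$. We also prove that they are at most $\exp(m^{o(1)})$ whenever $p/m\to\infty$.
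\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mathbb{K}$ is the real or the complex field, $m\geq2$ is an integer and $2m\leq p\leq\infty$. By the Hardy--Littlewood inequality (see \cite{alb,hardy,pra}), every $m$-linear form $T:\ell_p^n\times\cdots\times\ell_p^n\to\mathbb{K}$ satisfies
\begin{equation}\label{HL}
\left(\sum_{j_1,\dots,j_m=1}^n|T(e_{j_1},\dots,e_{j_m})|^{\frac{2mp}{mp+p-2m}}\right)^{\frac{mp+p-2m}{2mp}}\leq C_{m,p}^{\mathbb{K}}\|T\|
\end{equation}
with a constant that does not depend on $n$. We write $C_{m,p}^{\mathbb{K}}$ for the least such constant. For $p=\infty$ this is the Bohnenblust--Hille inequality \cite{bh}, whose constants $B_{\mathbb{K},m}^{\mathrm{mult}}$ are $O(m^{0.37})$ by a theorem of Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{bohr}. For general $p$ the classical bound is $(\sqrt2)^{m-1}$, and it is natural to ask how far towards $p=2m$ the polynomial growth persists.

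Ara\'ujo, Pellegrino and da Silva e Silva \cite{aps} proved that
\begin{equation}\label{old}
C_{m,p}^{\mathbb{R}}\leq2^{\frac{m(m-1)}{p}}\left(B_{\mathbb{R},m}^{\mathrm{mult}}\right)^{\frac{p-2m}{p}},
\end{equation}
together with a complex analogue, and deduced sublinear growth for $p\geq m^2$. The refinements in \cite{ap,short} leave the exponent $m^2/p$ asymptotically unchanged for $p\leq m^2$. The same scale appears in the recent work of Pellegrino and Teixeira \cite{pt} on complex polynomials, where the Hardy--Littlewood and Bohnenblust--Hille constants are compared under the hypothesis $p/m^2\to\infty$. For real scalars the factor $2^{m(m-1)/p}$ cannot be removed by sharpening the proof of \eqref{old}, because it is actually present in the mixed inequality on which that proof rests (see Section \ref{last}).

In this paper we use a different method to lower the threshold for polynomial growth to $p\geq cm\log m$, where $c>0$ is arbitrary. Our concern is the real case; the complex one follows from it. The precise estimate is as follows.

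\begin{theorem}\label{main}
There is an absolute constant $\kappa$ such that, for all integers $m\geq2$ and all $2m\leq p\leq\infty$, inequality \eqref{HL} holds with
\[
C_{m,p}^{\mathbb{K}}\leq\kappa\,m^{0.37}\left(1+\frac{m^3}{p}\right)\exp\left(\kappa\,\frac{m\log^2m}{p}\,m^{\kappa m/p}\right).
\]
In particular, for every $c>0$, the constants $C_{m,p}^{\mathbb{K}}$ are bounded by a polynomial in $m$, uniformly for $p\geq cm\log m$.
\end{theorem}

For instance, at $p=m^{3/2}$ the bound \eqref{old} is about $2^{\sqrt m}$, while ours is $O(m^{1.87})$. At $p=m\log^2m$ the two bounds are about $2^{m/\log^2m}$ and $O(m^{2.37})$. The theorem does not decide whether the real constants have polynomial growth when $p=o(m\log m)$.

The main step is Proposition \ref{key}. On vectors of signs, $T$ is trivially bounded by $n^{m/p}\|T\|$. We show that if the signs are random and their entropy is within $q$ of the maximum, then in the bound for the mean of $T$ the factor $n^{m/p}$ can essentially be replaced by $q^{m/p}$. To do so we shrink the coordinates that are almost unbiased given the other variables. This has almost no effect to first order, and the Schwarz--Pick lemma turns that infinitesimal fact into a gain that can be iterated.

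The separation of a few large coordinates from a diffuse remainder is classical for Rademacher sums \cite{ms}. Setting aside the biased coordinates of a source of high entropy is reminiscent of presampling \cite{cdgs}, and our iteration is a Bellman function argument. The return to the coefficients of $T$ (Lemma \ref{bps}) adapts the induction of \cite{bohr}.

\section{The proof}

The real and imaginary parts of a complex form, restricted to real vectors, are real forms of no larger norm. Hence $C_{m,p}^{\mathbb{C}}\leq2C_{m,p}^{\mathbb{R}}$, and we consider only real forms. If $\kappa\geq32$ and $p<32m$, the bound in Theorem \ref{main} exceeds $(\sqrt2)^{m-1}$. The case $p=\infty$ is in \cite{bohr}. So we assume from now on that $32m\leq p<\infty$, and we put
\[
\theta=\frac mp\leq\frac1{32},\qquad\frac1\lambda=1-\theta,\qquad\frac1\rho=\frac12+\frac1m\left(\frac1\lambda-\frac12\right).
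\]
Thus $\rho$ is the exponent in \eqref{HL}, and $1<\lambda\leq\rho\leq2$.

We begin by listing the known inequalities that will be used. Let $A_s$ be the best constant in the Khinchin inequality $A_s\|c\|_2\leq(\E|\sum_jc_j\varepsilon_j|^s)^{1/s}$, where the $\varepsilon_j$ are independent uniform signs. It is nondecreasing in $s$, and by \cite{bohr}
\begin{equation}\label{eta}
\eta_m:=\prod_{k=2}^mA_{\frac{2k-2}{k}}^{-1}=O(m^{0.37}).
\end{equation}
Let $F$ be a $k$-linear map evaluated at $k$ independent uniform vectors of signs. If $F$ is real valued or, respectively, takes values in a normed space, then
\begin{equation}\label{kahane}
\E F^4\leq3^k(\E F^2)^2,\qquad\E\|F\|^2\leq2^k(\E\|F\|)^2.
\end{equation}
For $k=1$ these are the Khinchin and Kahane inequalities (see \cite{lo} for the second constant). The general case follows by induction and the Minkowski inequality.

For an array $c=(c_{j_1\dots j_k})$ and $I\subset\{1,\dots,k\}$, let $\|c\|_{s,I}$ be obtained by taking first the $\ell_2$ norm in the indices outside $I$, and then the $\ell_s$ norm in the indices in $I$. The H\"older inequality for mixed norms, followed by the Minkowski inequality, gives the Blei type inequality (see \cite{alb,bohr})
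\begin{equation}\label{blei}
\|c\|_u\leq\prod_{|I|=d}\|c\|_{s,I}^{1/\binom kd}\qquad\text{if }1\leq s\leq2\text{ and }\frac ku=\frac ds+\frac{k-d}2.
\end{equation}
Finally, let $a=(T(e_{j_1},\dots,e_{j_m}))$ be the array of coefficients of $T$, and let $\sigma_i(j)$ be the $\ell_2$ norm of its slice $j_i=j$. The mixed Hardy--Littlewood inequality (see \cite{alb} and \cite[Section 4]{ap}) states that
\begin{equation}\label{mixed}
\|a\|_{\lambda,\{i\}}=\Big(\sum_j\sigma_i(j)^\lambda\Big)^{1/\lambda}\leq2^{m/2}\|T\|\qquad(i=1,\dots,m).
\end{equation}
This exponential estimate will be used only for error terms.

\subsection{Random signs of almost maximal entropy}

All random variables below take finitely many values, and $H$ is the Shannon entropy with natural logarithms. If $Y$ takes values in $\{-1,1\}^N$, its entropy deficit given $Z$ is
\[
D(Y\mid Z)=N\log2-H(Y\mid Z)\geq0.
\]
We write $D(Y)$ when there is no conditioning. The letter $X=(X_1,\dots,X_m)$ denotes a random element of $(\{-1,1\}^n)^m$, and $X_{\hat\imath}$ is $X$ with $X_i$ omitted. We need four elementary facts.
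\begin{enumerate}
\item[(a)] $D(X\mid Z)=D(X_{\hat\imath}\mid Z)+D(X_i\mid X_{\hat\imath},Z)$.
\item[(b)] $D(X\mid Z,Z')\leq D(X\mid Z)+H(Z')$.
\item[(c)] If $h=\E(Y\mid Z)$, then $\E\|h\|_2^2\leq2D(Y\mid Z)$. If the coordinates of $Y$ are conditionally independent given $Z$, then also $D(Y\mid Z)\leq\E\|h\|_2^2$.
\item[(d)] If $Q$ is a random subset of $\{1,\dots,n\}$ and $q>0$, then $H(Q)\leq\log(1+n/q)\,\E|Q|+q$.
\end{enumerate}
Facts (a) and (b) come from the chain rule. Fact (c) follows from the subadditivity of entropy, since the deficit of a sign with mean $x$ lies between $x^2/2$ and $x^2$. For (d), bound $H(Q)$ by the cross entropy with the law that includes each point independently with probability $q/(n+q)$.

\begin{proposition}\label{key}
Let $L\geq2$ be an integer and put
\[
\Lambda=(4mL^3)^2,\qquad\Omega=\exp\left(2+10^4\,\theta\Lambda^{8\theta}\log^2\Lambda\right).
\]
Let $q\geq1$ satisfy $\log(1+n/q)\leq L$. Then, for every $m$-linear form $T:\ell_p^n\times\cdots\times\ell_p^n\to\mathbb{R}$ and every $X$ with $D(X)\leq q$,
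\[
|\E T(X_1,\dots,X_m)|\leq\Omega\,q^{\theta}\|T\|.
\]
\end{proposition}

Fix $T$, $q$ and $L$ as in the proposition, and extend $T$ to a complex $m$-linear form on $\mathbb{C}^n$. The symbol $\|T\|$ still denotes the real norm. Put
\[
\tau=\frac1{L\Lambda^{1/4}},\qquad\text{so that}\qquad\Lambda=\frac{4mL}{\tau^2}.
\]

A \emph{configuration of depth $k$} consists of a random $X$ and random sets
\[
\emptyset=P_i^0\subset P_i^1\subset\cdots\subset P_i^k\subset\{1,\dots,n\}\qquad(i=1,\dots,m)
\]
such that, with $Z$ denoting the family of all these sets,
\[
\E|P_i^l|\leq q\Lambda^l\quad\text{for all }i\text{ and }l\leq k,\qquad D(X\mid Z)\leq q\Lambda^k.
\]
Given $t=(t_0,\dots,t_k)\in\mathbb{C}^{k+1}$, define weights $w_i\in\mathbb{C}^n$ by
\[
w_i(j)=
\begin{cases}
e^{-t_l/m}&\text{if }j\in P_i^{l+1}\setminus P_i^l,\ 0\leq l<k,\\
e^{-t_k/m}&\text{if }j\notin P_i^k.
\end{cases}
\]
The \emph{function of the configuration} is the entire function
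\[
\Phi(t)=\E T(w_1X_1,\dots,w_mX_m),
\]
where products of vectors are taken coordinatewise. Our aim is to bound $\Phi(0)$ at depth $0$. The first lemma produces a direction in which the derivative is very small.

\begin{lemma}\label{step}
Let $\Phi$ be the function of a configuration of depth $k$. There are configurations of depth $k+1$, with functions $\Phi_0,\Phi_1,\dots,\Phi_m$, such that for every $t\in\mathbb{C}^{k+1}$ the function $\psi(z)=\Phi_0(t,t_k+z)$ satisfies
\[
\psi(0)=\Phi(t),\qquad\psi'(0)=-\frac\tau m\sum_{i=1}^m\Phi_i(t,t_k).
\]
\end{lemma}

\begin{proof}
Write $q_k=q\Lambda^k$ and define
\[
h_i=\E(X_i\mid X_{\hat\imath},Z),\qquad Q_i=\{j:|h_i(j)|>\tau\},\qquad P_i^{k+1}=P_i^k\cup Q_i.
\]
By (a) and (c), $\E\|h_i\|_2^2\leq2q_k$. Hence $\E|Q_i|\leq2q_k/\tau^2$ and $\E|P_i^{k+1}|\leq3q_k/\tau^2\leq\Lambda q_k$. By (b) and (d),
\[
D(X\mid Z,P_1^{k+1},\dots,P_m^{k+1})\leq q_k+\sum_{i=1}^mH(Q_i)\leq q_k+m\left(\frac{2Lq_k}{\tau^2}+q\right)\leq\Lambda q_k.
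\]
Adding the sets $P_i^{k+1}$ thus gives a configuration of depth $k+1$. Let $\Phi_0$ be its function.

At the point $(t,t_k)$ the new weights coincide with the old weights $w_i$, which depend only on $Z$. So $\psi(0)=\Phi(t)$. If $\chi_i$ is the indicator function of the complement of $P_i^{k+1}$, then
\begin{equation}\label{der}
\psi'(0)=-\frac1m\sum_{i=1}^m\E T(w_1X_1,\dots,w_i\chi_iX_i,\dots,w_mX_m).
\end{equation}
In the $i$-th term everything except $X_i$ is a function of $(X_{\hat\imath},Z)$. We may therefore replace $\chi_iX_i$ by $\chi_ih_i$.

The entries of $\chi_ih_i/\tau$ lie in $[-1,1]$. Let $X_i'$ be a vector of signs which, given $(X_{\hat\imath},Z)$, has independent coordinates and mean $\chi_ih_i/\tau$. Let $X^{(i)}$ be $X$ with $X_i$ replaced by $X_i'$. By (a) and (c),
\[
D(X^{(i)}\mid Z)\leq q_k+2q_k/\tau^2\leq\Lambda q_k.
\]
So $X^{(i)}$, together with the original chains of sets in which the last member is repeated, is a configuration of depth $k+1$. If $\Phi_i$ is its function, the $i$-th expectation in \eqref{der} equals $\tau\Phi_i(t,t_k)$.
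\end{proof}

At depth $L$ we use the norm of $T$. From now on we write
\[
\beta=\theta\log\Lambda,\qquad\zeta_l=t_l-l\beta.
\]

\begin{lemma}\label{end}
The function of a configuration of depth $L$ satisfies
\[
|\Phi(t)|\leq e^{u+v}(\Lambda^2q)^\theta\|T\|,\qquad\text{where}\quad u=\max_l(-\Re\zeta_l),\quad v=\max_l|\Im\zeta_l|.
\]
\end{lemma}

\begin{proof}
For each $i$ and $l$, the expected number of coordinates whose weight is defined by $t_l$ is at most $q\Lambda^{l+1}$. For $l=L$ this holds because $n\leq qe^L$. Since $|e^{-t_l/m}|^p\leq\Lambda^{-l}e^{u/\theta}$, we get
\[
\E\|w_i\|_p^p\leq(L+1)\Lambda q\,e^{u/\theta}\leq\Lambda^2q\,e^{u/\theta}.
\]
Moreover $|\Im w_i(j)|\leq(v/m)|w_i(j)|$. Splitting each $w_i$ into its real and imaginary parts and using the H\"older inequality, we obtain
\[
|\Phi(t)|\leq\|T\|\left(1+\frac vm\right)^m\E\prod_{i=1}^m\|w_i\|_p\leq e^v\|T\|\prod_{i=1}^m\left(\E\|w_i\|_p^p\right)^{1/p}.
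\]
The two estimates give the result.
\end{proof}

To pass from depth $L$ back to depth $0$, we use a function that penalizes both negative real parts and large imaginary parts. Put
\[
r=3\sinh(4\beta),\qquad R=\frac{8r^2}\beta,\qquad b=\frac{2R}\beta,\qquad M_0=16\beta(b+1)L,
\]
and
\[
S(\zeta)=e^{-\Re\zeta/R}+e^{\Im\zeta/R}+e^{-\Im\zeta/R}.
\]
Note that $r\geq12\beta$ and $R\geq96r$.

\begin{lemma}\label{schwarz}
Let $\zeta\in\mathbb{C}$, $M\geq M_0$ and $V(z)=\big(M+(b+1)S(\zeta+z-\beta)\big)^{2R}$. Suppose that $\psi$ is entire, that $|\psi(z)|\leq V(z)$ for $|z|\leq r$, and that $|\psi'(0)|\leq V(0)/(rL)$. Then
\[
|\psi(0)|\leq e^{2/L}\big(M+bS(\zeta)\big)^{2R}.
\]
\end{lemma}

\begin{proof}
Identify $\mathbb{C}$ with $\mathbb{R}^2$, and let $S$ and $\nabla S$ be evaluated at $\zeta$. Put
\[
W=M+(b+1)S,\qquad\phi=(b+1)S/W\in(0,1).
\]
For $|z|\leq r$ we have $|z-\beta|\leq2r\leq R$. Applying $e^x\leq1+x+x^2$, valid for $|x|\leq1$, to the three terms of $S$ gives
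\[
S(\zeta+z-\beta)\leq S+\nabla S\cdot z+\frac{\beta S}R+\frac{4r^2S}{R^2}=S+\nabla S\cdot z+\frac{3\beta S}{2R}.
\]
By the concavity of the logarithm there is thus $\omega\in\mathbb{C}$ such that, for $|z|\leq r$,
\[
V(z)\leq V_0\,e^{\Re(\omega z)},\qquad V_0=W^{2R}e^{3\beta\phi},\qquad|\omega|=\frac{2\phi R|\nabla S|}S.
\]
The function $f(z)=\psi(z)e^{-\omega z}/V_0$ is bounded by $1$ on this disc. The Schwarz--Pick lemma gives $r|f'(0)|\leq1-|f(0)|^2$. As $f'(0)=\psi'(0)/V_0-\omega f(0)$ and $V(0)\leq V_0$, it follows that
\[
|f(0)|^2+r|\omega|\,|f(0)|\leq1+1/L.
\]
Define $y\geq0$ by $r|\omega|=2\sinh y$. The positive root of $x^2+r|\omega|x=1$ is $e^{-y}$, and so $|f(0)|\leq(1+1/L)e^{-y}$.

Next, $W-S=M+bS\geq bW/(b+1)$, whence
\[
2R\log\frac W{W-S}\leq\frac{2RS}{W-S}\leq\frac{2R\phi}b=\beta\phi.
\]
Therefore
\[
|\psi(0)|=V_0|f(0)|\leq(1+1/L)\,e^{4\beta\phi-y}(M+bS)^{2R},
\]
and it remains to show that $4\beta\phi-y\leq1/L$. There are two cases.

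\medskip
\noindent1) $S<4$. Then $4\beta\phi\leq16\beta(b+1)/M_0=1/L$.

\medskip
\noindent2) $S\geq4$. Then
\[
R|\nabla S|\geq\frac{e^{-\Re\zeta/R}+2|\sinh(\Im\zeta/R)|}{\sqrt2}\geq\frac{S-2}{\sqrt2}\geq\frac S3.
\]
Hence $\sinh y=r|\omega|/2\geq\phi r/3=\phi\sinh(4\beta)\geq\sinh(4\beta\phi)$, that is, $y\geq4\beta\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We claim that for $0\leq k\leq L$, every configuration of depth $k$ and every $t\in\mathbb{C}^{k+1}$,
\begin{equation}\label{claim}
|\Phi(t)|\leq e^{2(L-k)/L}(\Lambda^2q)^\theta\|T\|\left(M_0+\sum_{l=0}^kS(\zeta_l)+bS(\zeta_k)\right)^{2R}.
\end{equation}
For $k=L$ this follows from Lemma \ref{end}, because $\sum_lS(\zeta_l)\geq\max\{e^{u/R},e^{v/R}\}$.

Suppose that \eqref{claim} holds at depth $k+1$, and consider a configuration of depth $k$. We may assume that $T\neq0$. Let $\psi$ be the function of Lemma \ref{step}, divided by $e^{2(L-k-1)/L}(\Lambda^2q)^\theta\|T\|$. Let $V$ be as in Lemma \ref{schwarz}, with $\zeta=\zeta_k$ and $M=M_0+\sum_{l\leq k}S(\zeta_l)$. The induction hypothesis for $\Phi_0$ gives $|\psi|\leq V$, and for $\Phi_1,\dots,\Phi_m$ it gives $|\psi'(0)|\leq\tau V(0)$. Since $\theta\leq1/32$ and $\Lambda\geq2^{12}$, we have
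\[
r\leq\tfrac32\Lambda^{4\theta}\leq\Lambda^{1/4},\qquad\text{so}\qquad\tau\leq\frac1{rL}.
\]
Lemma \ref{schwarz} now yields \eqref{claim} at depth $k$.

Taking $k=0$ and $t_0=0$, we find
\[
|\E T(X_1,\dots,X_m)|\leq e^2\Lambda^{2\theta}(M_0+3b+3)^{2R}q^\theta\|T\|.
\]
From $r\leq12\beta e^{4\beta}$ we get $R\leq1152\,\theta\Lambda^{8\theta}\log\Lambda$ and $b\leq2304\Lambda^{1/4}$. In particular $b+1\leq\Lambda^2$. Also $16\beta L\leq\Lambda$, so $M_0+3b+3\leq\Lambda^4$. The constant above is therefore at most $\exp\big(2+(2\theta+8R)\log\Lambda\big)\leq\Omega$.
\end{proof}

\subsection{From random signs to coefficients}

In this subsection $\varepsilon_1,\dots,\varepsilon_m$ are independent and uniform on $\{-1,1\}^n$. For $I\subset\{1,\dots,m\}$, let $T_I$ be the random array of coefficients of the $|I|$-linear form obtained by inserting $\varepsilon_l$ in the $l$-th variable of $T$ for each $l\notin I$. In particular, $g_i=T_{\{i\}}$ is a random vector in $\mathbb{R}^n$, and $\E g_i(j)^2=\sigma_i(j)^2$.

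\begin{lemma}\label{bps}
We have $\|a\|_\rho\leq\eta_m\max_i(\E\|g_i\|_\lambda^2)^{1/2}$.
\end{lemma}

\begin{proof}
Define $\rho_k$ by $\frac1{\rho_k}=\frac12+\frac1k(\frac1\lambda-\frac12)$, so that $\rho_1=\lambda$, $\rho_m=\rho$ and $\frac{2k}{k+1}\leq\rho_k\leq2$. For $|I|=k$ put $G_I=(\E\|T_I\|_{\rho_k}^2)^{1/2}$. Let $k\geq2$, $s=\rho_{k-1}$ and $i\in I$. The Khinchin inequality gives
\[
\|T_I\|_{s,I\setminus\{i\}}\leq A_s^{-1}\left(\E_{\varepsilon_i}\|T_{I\setminus\{i\}}\|_s^s\right)^{1/s}\leq A_{\frac{2k-2}k}^{-1}\left(\E_{\varepsilon_i}\|T_{I\setminus\{i\}}\|_s^2\right)^{1/2}.
\]
Since $\frac k{\rho_k}=\frac{k-1}s+\frac12$, inequality \eqref{blei} with $d=k-1$ and the H\"older inequality imply
\[
G_I\leq A_{\frac{2k-2}k}^{-1}\prod_{i\in I}G_{I\setminus\{i\}}^{1/k}.
\]
The lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{local}
Let $L\geq2$ be any integer, let $\Omega$ be as in Proposition \ref{key}, and put
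\[
\Omega'=e(m+1)^\theta(1+\theta L)\Omega.
\]
Then every $m$-linear form $T:\ell_p^n\times\cdots\times\ell_p^n\to\mathbb{R}$ satisfies
\[
\|a\|_\rho\leq\eta_m\left(\Omega'\|T\|+3^{m/4}e^{(1-L)/2}n^{1/\lambda}\max_{i,j}\sigma_i(j)\right).
\]
\end{lemma}

\begin{proof}
Fix $i$ and let $g_1^*\geq\cdots\geq g_n^*$ be the moduli of the entries of $g_i$, in decreasing order. Put $K_q=g_1^*+\cdots+g_q^*$, which is a norm of $g_i$. We first show that
\begin{equation}\label{top}
(\E K_q^2)^{1/2}\leq\Omega\,(q+m)^\theta\|T\|\qquad\text{for all integers }ne^{1-L}<q\leq n.
\end{equation}
We may assume that $\E K_q>0$. Let $X_{\hat\imath}$ have density $f=K_q/\E K_q$ with respect to the uniform law. By the Jensen inequality and \eqref{kahane},
\[
D(X_{\hat\imath})=\E(f\log f)\leq\log\E f^2\leq m\log2.
\]
Given $X_{\hat\imath}$, choose $q$ coordinates at which $|g_i|$ is largest. Let $X_i$ be the sign of $g_i$ there, with $+1$ for a zero entry, and let its other coordinates be independent and uniform. Then $D(X)\leq(m+q)\log2\leq m+q$, and the mean of $T(X_1,\dots,X_m)$ is $\E K_q^2/\E K_q\geq(\E K_q^2)^{1/2}$. So \eqref{top} follows from Proposition \ref{key}.

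Now put $n_0=\lfloor ne^{1-L}\rfloor+1$, $n_l=n_0e^{l/\theta}$ and $J_l=\{j\leq n:n_l\leq j<n_{l+1}\}$ for $l\geq0$. At most $1+\theta L$ of these sets are nonempty. If $q=\max J_l$, then $g_j^*\leq K_q/n_l$ on $J_l$. Hence
\[
\Big(\sum_{j\in J_l}(g_j^*)^\lambda\Big)^{1/\lambda}\leq K_q^{1-\theta}(K_q/n_l)^\theta=K_q\,n_l^{-\theta}.
\]
As $q+m\leq(m+1)n_{l+1}$, estimate \eqref{top} bounds the $L^2$ norm of this quantity by $e(m+1)^\theta\Omega\|T\|$.

For the first entries, the H\"older inequality gives
\[
\Big(\sum_{j<n_0}(g_j^*)^\lambda\Big)^{1/\lambda}\leq(ne^{1-L})^{\frac1\lambda-\frac14}\|g_i\|_4.
\]
By \eqref{kahane}, $(\E\|g_i\|_4^4)^{1/4}\leq3^{m/4}n^{1/4}\max_j\sigma_i(j)$. Since $\frac1\lambda-\frac14\geq\frac12$, these entries contribute at most $3^{m/4}e^{(1-L)/2}n^{1/\lambda}\max_j\sigma_i(j)$ to $(\E\|g_i\|_\lambda^2)^{1/2}$. We add the contributions and apply Lemma \ref{bps}.
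\end{proof}

\subsection{Removing the dimension}

To finish the proof of Theorem \ref{main}, we cut $T$ into pieces for which the last term in Lemma \ref{local} is negligible. Assume that $\|T\|=1$, ignore the indices with $\sigma_i(j)=0$, and put
\[
\delta=e^{-3m^2},\qquad L=14m^2+1.
\]

For $i\neq l$, let $c^{il}$ be the part of the array $a$ on which $\sigma_l(j_l)\leq\delta\sigma_i(j_i)$. By the H\"older inequality,
\begin{align*}
\|c^{il}\|_{\lambda,\{i\}}^\lambda
&\leq\Big(\sum_j\sigma_i(j)^\lambda\Big)^{1-\lambda/2}\Big(\sum_{j_1,\dots,j_m}|c^{il}_{j_1\dots j_m}|^2\sigma_i(j_i)^{\lambda-2}\Big)^{\lambda/2}\\
&\leq\Big(\sum_j\sigma_i(j)^\lambda\Big)^{1-\lambda/2}\Big(\delta^{2-\lambda}\sum_j\sigma_l(j)^\lambda\Big)^{\lambda/2}.
\end{align*}
Thus \eqref{mixed} gives $\|c^{il}\|_{\lambda,\{i\}}\leq2^{m/2}\delta^{1-\lambda/2}\leq2^{m/2}\delta^{1/3}$. The corresponding norms for the other $m-1$ variables are at most $2^{m/2}$. By \eqref{blei} with $d=1$,
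\begin{equation}\label{off}
\sum_{i\neq l}\|c^{il}\|_\rho\leq m^22^{m/2}e^{-m}\leq2.
\end{equation}

For $k\in\mathbb{Z}$ let $E_i^k=\{j:\delta^{k+2}<\sigma_i(j)\leq\delta^k\}$. Let $T^k$ be the restriction of $T$ to $\ell_p(E_1^k)\times\cdots\times\ell_p(E_m^k)$, with array of coefficients $a^k$. A nonzero coefficient that belongs to no $c^{il}$ satisfies $\min_i\sigma_i(j_i)>\delta\max_i\sigma_i(j_i)$, and so it belongs to some $a^k$. Since $\lambda\leq\rho$, \eqref{off} gives
\begin{equation}\label{split}
\|a\|_\rho\leq2+\Big(\sum_k\|a^k\|_\rho^\lambda\Big)^{1/\lambda}.
\end{equation}
Here and below, $k$ runs over the finitely many integers with $T^k\neq0$.

We claim that
\begin{equation}\label{sum}
\sum_k\|T^k\|^\lambda\leq2.
\end{equation}
Consider the integers $k$ of one parity, for which the sets $E_i^k$ are disjoint for each $i$. Choose unit vectors $y_i^k\in\ell_p(E_i^k)$ with $T(y_1^k,\dots,y_m^k)=\|T^k\|$, and numbers $d_k\geq0$ with $\sum d_k^p\leq1$. Let $\xi_{ik}$, for $i<m$, be independent uniform signs, and put $\xi_{mk}=\prod_{i<m}\xi_{ik}$. The vectors $y_i=\sum_k\xi_{ik}d_ky_i^k$ lie in the unit ball of $\ell_p^n$, so
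\[
\sum_kd_k^m\|T^k\|=\E T(y_1,\dots,y_m)\leq1.
\]
As $\lambda$ is the conjugate exponent of $p/m$, each parity contributes at most $1$ to the sum in \eqref{sum}. This proves the claim.

Let $N_k=\max_i|E_i^k|$ and $\alpha_k=N_k^{1/\lambda}\delta^{k+2}$. Then $\alpha_k^\lambda\leq\sum_i\sum_{j\in E_i^k}\sigma_i(j)^\lambda$, and \eqref{mixed} gives
\begin{equation}\label{alpha}
\Big(\sum_k\alpha_k^\lambda\Big)^{1/\lambda}\leq2m\,2^{m/2}.
\end{equation}
After adding zero coefficients, $T^k$ is a form on $\ell_p^{N_k}\times\cdots\times\ell_p^{N_k}$ whose slices have $\ell_2$ norm at most $\delta^k$. Since $e^{(1-L)/2}\delta^{-2}=e^{-m^2}$, Lemma \ref{local} shows that
\[
\|a^k\|_\rho\leq\eta_m\left(\Omega'\|T^k\|+3^{m/4}e^{-m^2}\alpha_k\right).
\]
For $m\geq2$ we have $2m\,2^{m/2}3^{m/4}e^{-m^2}\leq1$. Hence \eqref{split}, \eqref{sum} and \eqref{alpha} yield
\[
C_{m,p}^{\mathbb{R}}\leq2+\eta_m(2\Omega'+1).
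\]
Finally, $L\leq15m^2$, so that $\theta L\leq15m^3/p$ and $\Lambda\leq m^{42}$. Together with \eqref{eta} and the definitions of $\Omega$ and $\Omega'$, this gives the estimate of Theorem \ref{main}. Its last assertion is part (i) of the corollary below. \qed

\section{Constants with polynomial growth}\label{last}

Since $1+m^3/p\leq m^2$ for $p\geq2m$, the estimate of Theorem \ref{main} has the following immediate consequences.

\begin{corollary}
Let $m\geq2$ and $2m\leq p\leq\infty$.
\begin{enumerate}
\item[(i)] If $c>0$ and $p\geq cm\log m$, then $C_{m,p}^{\mathbb{K}}\leq\kappa\,m^{2.37+(\kappa/c)e^{\kappa/c}}$.
\item[(ii)] If $p\geq m\log^2m$, then $C_{m,p}^{\mathbb{K}}\leq\kappa'm^{0.37}(1+m^3/p)$, where $\kappa'$ is an absolute constant.
\item[(iii)] If $\epsilon>0$ and $p\geq2\kappa m/\epsilon$, then $C_{m,p}^{\mathbb{K}}\leq\exp(m^\epsilon)$ for all $m\geq m_0(\epsilon)$. In particular, $C_{m,p_m}^{\mathbb{K}}\leq\exp(m^{o(1)})$ whenever $p_m/m\to\infty$.
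\end{enumerate}
\end{corollary}

These conclusions are out of reach of the method behind \eqref{old}. That method bounds $C_{m,p}^{\mathbb{R}}$ by the constant of the mixed Bohnenblust--Hille inequality with exponent $(\lambda_0,\rho,\dots,\rho)$, where $1/\lambda_0=1/\rho+m/p$. Consider the well-known address form (compare \cite{jnt})
\[
U(x_1,\dots,x_m)=\sum_{\xi=(\xi_2,\dots,\xi_m)\in\{-1,1\}^{m-1}}x_1(\xi)\prod_{i=2}^m\frac{x_i(1)+\xi_ix_i(2)}2.
\]
It has norm $1$ on real $\ell_\infty$ spaces. Each of its $2^{m-1}$ slices in the first variable has $2^{m-1}$ coefficients of modulus $2^{1-m}$. The constant of that mixed inequality is therefore at least
\[
2^{(m-1)\left(\frac1{\lambda_0}+\frac1\rho-1\right)}\geq2^{\frac{m(m-1)}p}.
\]
At $p=m\log m$ it is thus almost exponential in $m$, while by Theorem \ref{main} the Hardy--Littlewood constant is polynomial.

We do not expect the powers of $m$ above to be optimal, and for $p\geq m^2$ the estimate \eqref{old} is at least as good as ours. The logarithm in the condition $p\geq cm\log m$ comes from Lemma \ref{step}. There each step multiplies the bound on the entropy deficit by $\Lambda=m^{O(1)}$, at a cost $\Lambda^{m/p}$ that is bounded only in this range. Whether $C_{m,p}^{\mathbb{R}}$ has polynomial growth all the way down to $p=2m$ is left open.

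\end{document}
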